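\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{recallupper}{Theorem~\ref{thm:upper}}
\newtheorem*{recalllower}{Theorem~\ref{thm:lower}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The Gordian Distance to Boundary Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-component link with vanishing pairwise linking numbers can be turned into a boundary link by $n(n-1)$ crossing changes, and that for some links no smaller number will even make the Milnor invariants vanish. This answers two questions of Bosman, Davis, Martin and Vance, with the optimal constant. We also find the optimal bound for all other values of the linking numbers. The lower bound comes from a matrix of linking numbers in the infinite cyclic cover of one component, and it holds for immersed concordances. Finally, we show that the largest homotopy trivializing number of an $n$-component link with vanishing linking numbers is asymptotic to $n^2$.
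\end{abstract}

\maketitle

\section{Introduction}

In 1966, Smythe~\cite{Smy66} began the study of \emph{boundary links}, the links whose components bound pairwise disjoint Seifert surfaces. All of Milnor's invariants~\cite{Mil54,Mil57} vanish for these links. Every link can be made into a boundary link by crossing changes, and one may ask how many are needed. The linking numbers give a lower bound. One might expect large Milnor invariants of higher order to force many more crossing changes, even for a link that is \emph{algebraically split}, meaning that its pairwise linking numbers vanish.

Several results point the other way. Ohyama, Taniyama and Yamada~\cite{OTY02} showed that every knot shares its finite type invariants, up to any given degree, with a knot of unknotting number one. Davis, Orson and Park~\cite{DOP22} proved that an algebraically split $n$-component link can be made homotopically trivial by a number of crossing changes depending only on $n$, and a quadratic bound was given in~\cite{BDMOV}. Recently, Bosman, Davis, Martin and Vance~\cite{BDMV26} proved that, for each $k$, such a link is at most $n^2$ crossing changes from a link that is $C_k$-trivial in the sense of Habiro~\cite{Hab00}. Thus the Milnor invariants up to any given length can be killed at a cost independent of that length. The crossing changes depend on $k$, however, and this leads to the following two questions.

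\begin{question}[\cite{BDMV26}]\label{q:main}
Is there a constant $C_n$ such that every algebraically split $n$-component link can be changed, by at most $C_n$ crossing changes, into
\begin{enumerate}
\item a link all of whose Milnor invariants vanish?
\item a boundary link?
\end{enumerate}
\end{question}

For $n=2$, two crossing changes suffice~\cite{BDMV26}. One way to reach a boundary link is to undo the clasps of a C-complex. Amundsen, Anderson, Davis and Guyer~\cite{AADG20} showed that a $2$-component link with linking number $\ell\neq0$ has a C-complex with $|\ell|$ clasps. They also showed that the number of clasps needed is unbounded for algebraically split links with three components, so this method cannot answer Question~\ref{q:main}.

In this article we answer both questions affirmatively and determine the best constant, for arbitrary linking numbers. For a link $L=(L_1,\dots,L_n)$, set
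\[
\Lambda(L)=\sum_{i<j}|\lk(L_i,L_j)|
\qquad\text{and}\qquad
Z(L)=\#\{\,i<j\mid \lk(L_i,L_j)=0\,\}.
\]

\begin{theorem}\label{thm:upper}
Every link $L$ can be turned into a boundary link by $\Lambda(L)+2Z(L)$ crossing changes, each between two distinct components.
\end{theorem}

This bound is sharp in a strong sense. An \emph{immersed concordance} between $n$-component links is a union of $n$ smoothly immersed annuli in $S^3\times[0,1]$ joining corresponding components, whose only singularities are transverse double points. A sequence of $m$ crossing changes traces out an immersed concordance with $m$ double points.

\begin{theorem}\label{thm:lower}
Given integers $\ell_{ij}$ for $1\le i<j\le n$, there are an integer $k$ and a link $L$ with unknotted components and $\lk(L_i,L_j)=\ell_{ij}$ with the following property. Every immersed concordance from $L$ to a link whose Milnor invariants of length at most $k$ vanish has at least $\Lambda(L)+2Z(L)$ double points.
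\end{theorem}

The next two statements are immediate consequences.

\begin{corollary}\label{cor:answer}
Both parts of Question~\ref{q:main} have an affirmative answer, and in both the least possible constant is $C_n=n(n-1)$.
\end{corollary}

\begin{corollary}
If no pairwise linking number of $L$ is zero, then the least number of crossing changes that turns $L$ into a boundary link is exactly $\Lambda(L)$.
\end{corollary}

Our approach comes from the work of Davis and Park~\cite{DP26} on lifts of Milnor invariants. Following Kojima--Yamasaki~\cite{KY79}, Cochran~\cite{Coc85} and Tsukamoto--Yasuhara~\cite{TY07}, they study the linking number $h\in\Q(t)$ of lifts of two components to the infinite cyclic cover of a third. They show that its Taylor coefficients at $t=1$ lift Milnor invariants, and that it is a concordance invariant because the intersection form of the covered concordance exterior vanishes. We collect these linking numbers into a matrix and allow the concordance to have double points. The intersection form then has rank at most the number of self-intersections of the distinguished annulus, and this gives Theorem~\ref{thm:lower}. The other side of~\cite{DP26} is that $h$ is computed by derivatives, which are curves on a fixed Seifert surface. In the proof of Theorem~\ref{thm:upper}, derivatives are the curves along which we route the crossing changes.

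The integer $k$ in Theorem~\ref{thm:lower} grows with $n$. Our last result shows that the invariants of length four already force the leading term $n^2$. A Milnor invariant is \emph{non-repeating} if its indices are distinct.

\begin{theorem}\label{thm:homotopy}
For each $n$ there is an algebraically split $n$-component link $L$ with the following property. Every sequence of crossing changes from $L$ to a link whose non-repeating Milnor invariants of length at most $4$ vanish contains at least $n(n-1)-3n^{7/4}$ crossing changes between distinct components.
\end{theorem}

Let $C^h_n$ be the least number of crossing changes that suffices to make every algebraically split $n$-component link homotopically trivial. For $n\ge3$, it is shown in~\cite{BDMOV} that $2\lceil n(n-2)/3\rceil\le C^h_n\le(n-1)(n-2)$. Define $C(n,k)$ in the same way for $C_k$-trivial links. The Milnor invariants of length at most $k$ vanish for a $C_k$-trivial link~\cite{Hab00}. Combining our lower bounds with the upper bounds of~\cite{BDMOV,BDMV26} gives the following.

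\begin{corollary}\label{cor:asymptotic}
As $n\to\infty$, we have $C^h_n/n^2\to1$, and $C(n,k)/n^2\to1$ for each $k\ge4$. For fixed $n$ and all sufficiently large $k$, we have $n(n-1)\le C(n,k)\le n^2$.
\end{corollary}

\subsection*{Notation and conventions}
We work in the smooth category. Links are ordered and oriented, and Seifert surfaces are connected and oriented. The lower central series of a group $\pi$ is $\pi_1=\pi$, $\pi_{k+1}=[\pi,\pi_k]$. By~\cite{Mil57}, the Milnor invariants of length at most $k$ vanish if and only if the zero-framed longitudes lie in the $k$th term of the lower central series of the link group. The \emph{norm} $\|p\|$ of a Laurent polynomial is the sum of the absolute values of its coefficients, and the norm of a row of a matrix is the sum of the norms of its entries.

\subsection*{Organization}
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:matrix} introduces the matrix of linking numbers and describes how it changes under an immersed concordance. In Section~\ref{sec:lower} we construct the links of Theorem~\ref{thm:lower}. Section~\ref{sec:homotopy} proves Theorem~\ref{thm:homotopy}, and Section~\ref{sec:questions} lists some questions that remain open.

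\section{Crossing arcs, derivatives and the upper bound}\label{sec:upper}

We will add the components of $L$ one at a time. The difficulty is that a new component may meet the Seifert surfaces of the earlier ones in a long word that admits no cancellation. The crossing changes already made will allow us to shorten this word at no further cost.

\subsection{The relator of a crossing arc}\label{subsec:arcs}

A crossing change in a link $J$ is supported in a thin regular neighborhood $B$ of an arc $\delta$ that joins the two strands and otherwise misses $J$. We call $\delta$, together with the crossing change that it supports, a \emph{crossing arc}, and we call $B$ its \emph{ball}. The ball may be shrunk toward $\delta$ whenever this is convenient.

Let $T=B\cap J$, and let $T'$ be the tangle that replaces $T$ after the change. Both are trivial $2$-string tangles. Let $\kappa(\delta)\subset\partial B$ be the boundary of a disk in $B$ that separates the two strings of $T'$. The group $\pi_1(B\sm T)$ is freely generated by meridians of the two strings, joined along $\delta$.

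\begin{lemma}\label{lem:kappa}
The normal closure of $\kappa(\delta)$ in $\pi_1(B\sm T)$ is the commutator subgroup.
\end{lemma}

\begin{proof}
Glue $(B,T)$ to the mirror image of $(B,T')$. The result is the Hopf link in $S^3$. The space $B\sm T'$ deformation retracts to the union of the punctured sphere $\partial B\sm T'$ and the separating disk. Hence the quotient of $\pi_1(B\sm T)$ by $\kappa(\delta)$ is the group of the Hopf link, which is $\Z^2$.
\end{proof}

Now let $J=(J_1,\dots,J_n)$ be a boundary link with disjoint Seifert surfaces $G=G_1\cup\dots\cup G_n$, and let $F_n$ be the free group on $x_1,\dots,x_n$. A path transverse to $G$ spells a word in $F_n$, with a letter $x_i^{\pm1}$ for each point where it crosses $G_i$. This defines an epimorphism
\[
\theta\colon\pi_1(S^3\sm J)\to F_n.
\]
If the interior of a crossing arc $\delta$ from $J_i$ to $J_j$ spells the word $w$, we define its \emph{relator} to be
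\[
r(\delta)=[x_i,\,wx_jw^{-1}].
\]
By Lemma~\ref{lem:kappa}, the elements $r(\delta)$ and $\theta(\kappa(\delta))$ have the same normal closure in $F_n$.

\begin{definition}
A finite set $\Delta$ of disjoint crossing arcs for $J$ is \emph{abelianizing} with respect to $G$ if its relators normally generate $[F_n,F_n]$. We write $J^\Delta$ for the link obtained from $J$ by making all of the crossing changes in $\Delta$.
\end{definition}

\begin{lemma}\label{lem:shorten}
Let $\Delta$ be abelianizing, let $K$ be a knot in $S^3\sm J^\Delta$, and set $\ell_i=\lk(K,J^\Delta_i)$. After an isotopy of $K$ in $S^3\sm J^\Delta$, and after adding tubes to $G$ away from the balls of $\Delta$, we may arrange that $K$ misses these balls and meets each $G_i$ transversely in exactly $|\ell_i|$ points.
\end{lemma}

\begin{proof}
First isotope $K$ off the balls. Outside the balls $J$ and $J^\Delta$ agree, so $\lk(K,J_i)=\ell_i$. Put the base point on $K$. Then $\theta(K)$ differs from $v=x_1^{\ell_1}\cdots x_n^{\ell_n}$ by an element of $[F_n,F_n]$. By hypothesis, this element is a product of conjugates of the elements $\theta(\kappa(\delta))^{\pm1}$ with $\delta\in\Delta$.

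Push $\kappa(\delta)$ slightly out of its ball. The resulting curve bounds a disk $D$ disjoint from $J^\Delta\cup K$. Form the band sum of $K$ with $\partial D$, using a band that misses $J$, the balls and the interior of $D$. Sliding across $D$ shows that the new knot is isotopic to $K$ in $S^3\sm J^\Delta$, and it still misses the balls. Since $\theta$ is onto, we can choose the band, and the orientation of $\partial D$, so that $\theta(K)$ is multiplied by any prescribed conjugate of $\theta(\kappa(\delta))^{\pm1}$. After finitely many such moves, $\theta(K)=v$.

The cyclic word spelled by $K$ now reduces to $v$ by cancelling adjacent inverse letters. A cancelling pair corresponds to a subarc of $K$ with both ends on the same side of some $G_i$ and with interior disjoint from $G$. Add a thin tube to $G_i$ along this subarc. The surfaces remain disjoint Seifert surfaces, and the pair disappears. Repeating this completes the proof.
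\end{proof}

\subsection{Routing crossing changes along derivatives}

For $c\in H_1(G)=\bigoplus_i H_1(G_i)$, let $c^+$ and $c^-$ be its two normal push-offs. The map
\begin{equation}\label{eq:derivative}
H_1(G)\to H_1(S^3\sm G),\qquad c\mapsto c^+-c^-,
\end{equation}
is an isomorphism. Indeed, Alexander duality identifies it, up to sign, with the adjoint of the intersection form of $G$, which is unimodular because each $G_i$ has one boundary component. For $n=1$, the preimage of the class of a knot under~\eqref{eq:derivative} is the class of its derivative; see~\cite[Section~8]{Coc85} and~\cite[Section~2.2]{DP26}. The next lemma uses this preimage to choose crossing changes. The $2$-component results of~\cite{AADG20,BDMV26} quoted above are closely related to its case $n=1$.

\begin{lemma}\label{lem:route}
Let $\Delta$ be a finite set of disjoint crossing arcs for $J$. Let $K$ be a knot that misses $J$ and $\Delta$ and meets each $G_i$ transversely in $m_i\ge1$ points. Then there are a knot $K'$, disjoint from $G$ and $\Delta$, and a set $\Delta'$ of disjoint crossing arcs for $J\cup K'$, disjoint from $\Delta$, such that:
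\begin{enumerate}
\item $K'$ bounds a Seifert surface disjoint from $G$.
\item $\Delta'$ consists of $m_i$ arcs from $J_i$ to $K'$ for each $i$, and their interiors miss $G$.
\item The crossing changes in $\Delta'$ turn $K'$ into a knot isotopic to $K$ in the complement of $J$ and $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Delta$ meets $G$ in finitely many points. For each $p\in K\cap G_i$, choose an embedded arc $\alpha_p\subset G_i$ from $p$ to $\partial G_i$, so that these arcs miss $\Delta$ and each other. Enlarge $G_i$ by a small outer collar, and extend $\alpha_p$ into this collar to an arc $\hat\alpha_p$. Take a thin product neighborhood of the enlarged surface in which $K$ appears as the segments $\{p\}\times[-1,1]$. Replace each such segment by the other three sides of the rectangle $\hat\alpha_p\times[-1,1]$, and call the result $K'$.

The knot $K'$ misses $G$. The rectangles are pairwise disjoint, they miss $\Delta$, and each meets $J$ in one point. Thus (2) and (3) hold if $\Delta'$ consists of the short arcs by which the $\alpha_p$ were extended.

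It remains to choose the $\alpha_p$ so that (1) holds. For each $i$, fix $p_i\in K\cap G_i$ and a class $c_i\in H_1(G_i)$. Represent $c_i$ by a loop at $p_i$ that misses $\partial G_i$, $\Delta$ and the other points of $K\cap G_i$. Drag $p_i$ around this loop by an isotopy of $G_i$ that fixes $\partial G_i$, $\Delta\cap G_i$ and those other points. Let $\phi$ be the final diffeomorphism. The arcs $\phi(\alpha_p)$ are another admissible choice. The cycle $\phi(\alpha_p)-\alpha_p$ represents $\pm c_i$ when $p=p_i$, and is null-homologous in $G_i$ otherwise. So the new choice changes $[K']\in H_1(S^3\sm G)$ by
\[
\sum_{i=1}^n\pm(c_i^+-c_i^-),
\]
with signs independent of the $c_i$. Since~\eqref{eq:derivative} is onto, we can arrange that $[K']=0$. Then $K'$ bounds a Seifert surface in $S^3\sm G$.
\end{proof}

We can now prove the upper bound, which we recall.

\begin{recallupper}
Every link $L$ can be turned into a boundary link by $\Lambda(L)+2Z(L)$ crossing changes, each between two distinct components.
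\end{recallupper}

\begin{proof}
Set $f(\ell)=|\ell|$ for $\ell\ne0$, and $f(0)=2$. We prove the following by induction on the number $n$ of components.
\begin{quote}
There are a boundary link $J$, disjoint Seifert surfaces $G$ for $J$, and an abelianizing set $\Delta$ with $J^\Delta=L$. Moreover, $\Delta$ consists of $f(\lk(L_i,L_j))$ arcs from $J_i$ to $J_j$ for each $i<j$.
\end{quote}
For $n=1$, take $J=L$ and $\Delta=\emptyset$.

Consider a link $L\cup K$, where $(J,G,\Delta)$ has been chosen for $L$, and set $\ell_i=\lk(K,L_i)$. Apply Lemma~\ref{lem:shorten}. The tubes miss $\Delta$, so the relators do not change. For each $i$ with $\ell_i=0$, push a finger of $K$ through $G_i$, along an arc whose interior misses $G$ and $\Delta$. This is possible because $S^3\sm G$ is connected. Now $K$ meets each $G_i$ in exactly $f(\ell_i)\ge1$ points.

Apply Lemma~\ref{lem:route}, and let $G_{n+1}$ be the Seifert surface for $K'$, chosen transverse to all of the arcs. Then $J\cup K'$ is a boundary link. After the balls are shrunk, $(J\cup K')^{\Delta\cup\Delta'}$ is isotopic to $L\cup K$. The number of arcs is as required.

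Finally, we check that $\Delta\cup\Delta'$ is abelianizing. Let $\Gamma$ be the quotient of $F_{n+1}$ by its relators. The interior of an arc of $\Delta'$ can meet only $G_{n+1}$, so its relator is $[x_i,x_{n+1}]$. Every $i\le n$ occurs, so $x_{n+1}$ is central in $\Gamma$. The word spelled by an arc of $\Delta$ is its old word with some letters $x_{n+1}^{\pm1}$ inserted. Since $x_{n+1}$ is central, the old relators therefore hold in $\Gamma$. They force $x_1,\dots,x_n$ to commute, so $\Gamma$ is abelian.
\end{proof}

\begin{remark}
No component is crossed with itself, so each component keeps its knot type. The proof also works without change in any integral homology sphere.
\end{remark}

\section{A matrix of linking numbers in the infinite cyclic cover}\label{sec:matrix}

Let $R\subset\Q(t)$ be the ring of fractions $p/q$ with $p,q\in\Z[t^{\pm1}]$ and $q(1)=\pm1$. Let $K$ be a knot, and let $J=(J_1,\dots,J_r)$ be a link in its complement with $\lk(K,J_a)=0$ for all $a$. For a subspace of $S^3\sm K$, homology with coefficients in $R$ means the homology of its preimage in the infinite cyclic cover, tensored with $R$ over $\Z[t^{\pm1}]$. The Alexander polynomial of $K$ is a unit of $R$, and so
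\begin{equation}\label{eq:acyclic}
H_1(S^3\sm K;R)=H_2(S^3\sm K;R)=0.
\end{equation}
Choose a lift $\wt J_a$ of each $J_a$. Let $\mu_a$ and $\lambda_a$ be the adjacent lifts of its meridian and its zero-framed longitude.

\begin{definition}
Choose $2$-chains $X_a$, with coefficients in $R$, such that $\partial X_a=\lambda_a$. The \emph{linking matrix} $H(K;J)$ has entries
\[
h_{ab}=\sum_{q\in\Z}\bigl(X_a\cdot t^q\wt J_b\bigr)\,t^q\in R,
\]
where the expression is extended $R$-linearly in $X_a$.
\end{definition}

By~\eqref{eq:acyclic}, the entries do not depend on the $X_a$. The off-diagonal entries are the functions $h$ of~\cite{DP26}, and the diagonal entries are the $\eta$-functions of~\cite{KY79}. As with ordinary linking numbers, there is a symmetry $h_{ba}(t)=h_{ab}(t^{-1})$. Passing to a sublink of $J$ passes to a principal submatrix. If $K$ is unknotted, then the entries are Laurent polynomials.

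\begin{lemma}\label{lem:free}
The module $H_1(S^3\sm(K\cup J);R)$ is free with basis $\mu_1,\dots,\mu_r$, and $\lambda_a=\sum_b h_{ab}\mu_b$.
\end{lemma}

\begin{proof}
By~\eqref{eq:acyclic}, the module is isomorphic to $H_2(S^3\sm K,S^3\sm(K\cup J);R)$, which is free on the lifted meridional disks. Removing from $X_a$ a small disk around each intersection with a translate of $\wt J_b$ gives the formula.
\end{proof}

The relation between these entries and Milnor invariants is worked out precisely in~\cite{Coc85,DP26}. We need only the following weak form, and we include a proof.

\begin{lemma}\label{lem:milnor}
If $k\ge2$ and the Milnor invariants of $K\cup J$ of length at most $k$ vanish, then every entry of $H(K;J)$ lies in $(t-1)^{k-1}R$.
\end{lemma}

\begin{proof}
Let $\pi$ be the group of $K\cup J$, and let $P$ be the kernel of the map $\pi\to\Z$ given by linking with $K$. Then $P/[P,P]$ is the first homology of the infinite cyclic cover. For $g\in\pi$ and $p\in P$, the class of $[g,p]$ is $(t^e-1)[p]$ for some $e$. Since $\pi/P$ is cyclic, $\pi_2=[\pi,P]$. By induction, $\pi_k$ maps into $(t-1)^{k-1}P/[P,P]$. The longitudes lie in $\pi_k$, so the claim follows from Lemma~\ref{lem:free}.
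\end{proof}

The next proposition extends the proof of concordance invariance in~\cite[Section~4]{DP26}, which is the case with no double points. The principle that a crossing change alters the forms on the infinite cyclic cover by a term of rank one is familiar from bounds on the unknotting number; see, for example,~\cite{BF15}.

\begin{proposition}\label{prop:rank}
Let $A_0\cup A_1\cup\dots\cup A_r$ be an immersed concordance from $K\cup J$ to $K'\cup J'$, where $A_0$ joins $K$ to $K'$ and is disjoint from the other annuli. Suppose that $A_0$ has $s$ double points and that $A_1\cup\dots\cup A_r$ has $m$ double points. Then, for suitable lifts of the components of $J'$, there is a matrix $E$ over $\Z[t^{\pm1}]$, each of whose rows has norm at most $4m$, such that
\[
\rank_{\Q(t)}\bigl(H(K;J)-H(K';J')+E\bigr)\le s.
\]
\end{proposition}

\begin{proof}
Write $V=S^3\times[0,1]$, and let $W$ be the complement in $V$ of a thin open regular neighborhood of $A_0$. Duality gives $H_q(V,W)\cong H^{4-q}(A_0,\partial A_0)$. This group is $\Z$ for $q=2$ and $\Z^{s+1}$ for $q=3$. The map $H_3(V)\to H_3(V,W)$ is injective, because a level sphere has intersection number $\pm1$ with an arc in $A_0$ from $K$ to $K'$. Hence $H_1(W)\cong\Z$ is generated by a meridian, and $b_2(W)=s$.

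Consider the infinite cyclic cover of $W$. The ranks of its cellular boundary maps over $\Q(t)$ are at least their ranks at $t=1$. Therefore
\begin{equation}\label{eq:dim}
\dim_{\Q(t)}H_2(W;\Q(t))\le s.
\end{equation}

Since $\lk(K,J_a)=0$, the annulus $A_a$ lifts to an immersed annulus $\wt A_a$ starting at $\wt J_a$. Take its other end as the lift of $J'_a$. Cap off the two ends with the chains $X_a$ and $X'_a$ that define the linking matrices. This gives classes $z_a\in H_2(W;\Q(t))$. By~\eqref{eq:dim}, the matrix of equivariant intersection numbers $z_a\cdot z_b$ has rank at most $s$.

To compute $z_a\cdot z_b$, assume that the annuli are products near $\partial V$. Push the caps of $z_a$ deeper into the collar of $\partial V$ than those of $z_b$. Replace $A_a$ by a generic push-off that extends the zero-framings of its ends. The caps of $z_b$ then miss $z_a$. The caps of $z_a$ meet the translates of $\wt A_b$, and they contribute $h_{ab}$ and $h'_{ab}$ with opposite signs. The remaining intersections are between the annuli. Thus, up to one overall sign,
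\[
z_a\cdot z_b=h_{ab}-h'_{ab}+E_{ab},
\]
where $\pm E_{ab}$ is the equivariant intersection number of the lifted annuli.

For $a\ne b$, each point of $A_a\cap A_b$ contributes one monomial $\pm t^e$ to $E_{ab}$. Each self-intersection $p$ of $A_a$, of sign $\varepsilon_p$, contributes $\varepsilon_p(t^{e_p}+t^{-e_p})$ to $\pm E_{aa}$. The only other contribution to $\pm E_{aa}$ is the relative Euler number of the normal bundle. This equals $-2\sum_p\varepsilon_p$, since $A_a$ has algebraic intersection zero with its push-off in $V$. So each double point adds at most $4$ to the norm of any row of $E$.
\end{proof}

\section{Links that realize the bound}\label{sec:lower}

Fix integers $\ell_{ij}=\ell_{ji}$ for $i\ne j$, and let $I_i=\{\,j\ne i\mid\ell_{ij}=0\,\}$. For a link $L$ with these linking numbers, write
\[
H^i(L)=H\bigl(L_i;(L_j)_{j\in I_i}\bigr).
\]
We want links for which all of these matrices have large diagonal entries at once.

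Let $L^0$ be the closure of a pure braid with linking numbers $\ell_{ij}$. Its components are unknotted. For each pair $i<j$ with $\ell_{ij}=0$, choose a crossing arc from $L^0_i$ to $L^0_j$, so that these arcs are disjoint. Let $B_{ij}$ be its ball, and let $\kappa_{ij}=\kappa_{ji}\subset\partial B_{ij}$ be the curve defined in Section~\ref{subsec:arcs}. The curves $\kappa_{ij}$ form an unlink, so $1/N$-surgery on all of them yields $S^3$ again. Let $L^N$ be the image of $L^0$. For example, if $L^0$ is the $2$-component unlink and the arc is the obvious one, then $L^N$ is a twisted Whitehead link.

\begin{lemma}\label{lem:example}
The link $L^N$ has unknotted components and linking numbers $\ell_{ij}$. For suitable lifts and every $i$,
\[
H^i(L^N)=H^i(L^0)-N(2-t-t^{-1})\operatorname{Id}.
\]
\end{lemma}

\begin{proof}
The curve $\kappa_{ij}$ divides $\partial B_{ij}$ into two disks. One of them, $D_i$, meets $L^0$ in two points of $L^0_i$ of opposite signs. The other, $D_j$, meets $L^0$ in two points of $L^0_j$ of opposite signs. Hence the surgery curves have linking number zero with every component, and the surgery preserves linking numbers and zero-framed longitudes. For any one component, the surgery curves bound disjoint disks that miss it, so it remains unknotted.

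Fix $i$. We compute the equivariant linking numbers of the surgery curves in the infinite cyclic cover of $S^3\sm L^0_i$. Each surgery curve bounds a disk that misses $L^0_i$ and the other surgery curves, and that lifts to the cover. So the entries of the linking matrix between surgery curves vanish, including the diagonal ones. If $i\notin\{j,l\}$, then the whole ball $B_{jl}$ lifts, and $\kappa_{jl}$ has equivariant linking number zero with every component.

Now consider $\kappa_{ij}$ and its disk $D_j$. Join the two points of $D_j\cap L^0_j$ by the string of $L^0_j$ in $B_{ij}$, and also by an arc in $D_j$. After the crossing change in $B_{ij}$, this loop would have linking number zero with the $i$th component, by the definition of $\kappa_{ij}$. So it has linking number $\pm1$ with $L^0_i$. Thus a lift of $D_j$ meets two consecutive translates of $\wt L^0_j$, with opposite signs. The equivariant linking number of $\kappa_{ij}$ with $L^0_j$ is therefore $u_j=\pm t^{e}(t-1)$ for some $e$, and with the other components it is zero.

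Apply Lemma~\ref{lem:free} to the link formed by the $L^0_j$ with $j\in I_i$ and all of the surgery curves. Write $\nu_j$ for the lifted meridian of $\kappa_{ij}$, and $h^0_{jl}$ for the entries of $H^i(L^0)$. The lifted longitude of $\kappa_{ij}$ is $u_j\mu_j$, and
\[
\lambda_j=\sum_{l\in I_i}h^0_{jl}\,\mu_l+u_j(t^{-1})\,\nu_j.
\]
The surgery imposes the relations $\nu_j=-Nu_j\mu_j$ and kills the meridians of the remaining surgery curves. Since $u_j(t)u_j(t^{-1})=2-t-t^{-1}$, the formula follows from Lemma~\ref{lem:free} applied to $L^N$.
\end{proof}

We will also use a standard fact about sparse polynomials.

\begin{lemma}\label{lem:sparse}
A nonzero Laurent polynomial with at most $T$ terms vanishes at $t=1$ to order less than $T$.
\end{lemma}

\begin{proof}
If $\sum_j a_jt^{e_j}$ vanishes to order at least $T$, then applying powers of $t\,d/dt$ gives $\sum_j a_je_j^q=0$ for $0\le q<T$. The exponents are distinct, so the Vandermonde determinant shows that every $a_j$ is zero.
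\end{proof}

\begin{recalllower}
Given integers $\ell_{ij}$ for $1\le i<j\le n$, there are an integer $k$ and a link $L$ with unknotted components and $\lk(L_i,L_j)=\ell_{ij}$ with the following property. Every immersed concordance from $L$ to a link whose Milnor invariants of length at most $k$ vanish has at least $\Lambda(L)+2Z(L)$ double points.
\end{recalllower}

\begin{proof}
Set $M=\Lambda(L^0)+2Z(L^0)$. Let $C\ge0$ be an integer that bounds the norm of every row of every $H^i(L^0)$. Choose $N$ with $4N>C+4M$, and set
\[
L=L^N,\qquad T=(C+4M+3)^{n-1},\qquad k=T+1.
\]
Suppose that $A_1\cup\dots\cup A_n$ is an immersed concordance with fewer than $M$ double points, from $L$ to a link $L'$ whose Milnor invariants of length at most $k$ vanish. Let $s_i$ be the number of self-intersections of $A_i$, let $m_{ij}=\#(A_i\cap A_j)$, and let
\[
S_i=\{\,j\ne i\mid m_{ij}=0\,\}.
\]
The linking numbers of $L'$ vanish, so $m_{ij}\ge|\ell_{ij}|$ and $m_{ij}\equiv\ell_{ij}\pmod 2$. In particular, $S_i\subset I_i$.

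We claim that $s_i\ge|S_i|$ for each $i$. Suppose instead that $s_i<|S_i|$. Apply Proposition~\ref{prop:rank} to $A_i$ and the annuli $A_j$ with $j\in S_i$. Writing $H$ and $H'$ for the two linking matrices, we get $\det(H-H'+E)=0$. By Lemma~\ref{lem:milnor}, the entries of $H'$ lie in $(t-1)^TR$. So the Laurent polynomial $\det(H+E)$ vanishes at $t=1$ to order at least $T$.

By Lemma~\ref{lem:example},
\[
H+E=-N(2-t-t^{-1})\operatorname{Id}+E_1,
\]
where every row of $E_1$ has norm at most $C+4M$. At $t=-1$ the first summand is $-4N\operatorname{Id}$, so the matrix is strictly diagonally dominant there. Hence $\det(H+E)\ne0$. Each row of $H+E$ contains at most $C+4M+3$ terms in total, and there are at most $n-1$ rows. So the determinant has at most $T$ terms. This contradicts Lemma~\ref{lem:sparse} and proves the claim.

The total number of double points is therefore at least
\[
\sum_{i<j}m_{ij}+\sum_i|S_i|.
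\]
A pair with $\ell_{ij}\ne0$ contributes at least $|\ell_{ij}|$ to this sum. A pair with $\ell_{ij}=0$ contributes at least $2$, since either $m_{ij}\ge2$, or else $j\in S_i$ and $i\in S_j$. The sum is thus at least $M$, which is a contradiction.
\end{proof}

For algebraically split links we may take $L^0$ to be the unlink and $C=0$. The links needed for Corollary~\ref{cor:answer} are then explicit, with $N=n(n-1)+1$.

\section{Milnor invariants of length four and link homotopy}\label{sec:homotopy}

In this section we prove Theorem~\ref{thm:homotopy} by counting parameters. As in~\cite{BDMOV}, we use string links and study the graph of pairs of components that are never crossed. All Milnor invariants in this section are non-repeating.

We recall the facts that we need from Habegger and Lin~\cite{HL90}. Let $\mathcal H$ be the group of $n$-component string links up to link homotopy, and let $\mathcal K_i$ be the kernel of the map that deletes the $i$th strand. The $i$th longitude identifies $\mathcal K_i$ with the reduced free group on generators $x_j$, $j\ne i$. If $\sigma'$ is obtained from $\sigma$ by a crossing change between strands $i\neq j$, then $\sigma'\sigma^{-1}$ lies in $\mathcal K_i$. It is a conjugate there of $x_j^{\pm1}$, as one sees by following the $i$th longitude through the crossing change.

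Let $\mathcal A$ be the quotient of $\Z\langle X_1,\dots,X_n\rangle$ by all monomials that repeat a letter or have degree at least $5$. The Artin action and the Magnus expansion give a representation $\rho$ of $\mathcal H$ on $\mathcal A$, in which $X_d$ is conjugated by the expansion of the $d$th longitude. It has the following properties.
\begin{enumerate}
\item Each $\rho(\sigma)-\operatorname{Id}$ raises degree, so $\rho$ is unipotent. It is trivial on the fourth term of the lower central series, and on string links whose invariants of length at most $4$ vanish.
\item The invariant $\mu_\sigma(abcd)$ is a matrix entry of $\rho(\sigma)$, namely the coefficient of $X_aX_bX_cX_d$ in the image of $X_d$.
\item If the invariants of $z$ of length at most $3$ vanish, then $\rho(z)-\operatorname{Id}$ raises degree by at least $3$. Hence $\rho(z)$ is central in the image of $\rho$, and $\mu_{z\sigma}(abcd)=\mu_z(abcd)+\mu_\sigma(abcd)$ for every $\sigma$.
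\end{enumerate}
For $z$ as in (3), the numbers $\mu_z(abcd)$ are invariants of the closure of $z$, and they are unchanged by cyclic permutation of the indices~\cite{Mil57}.

Define a \emph{pattern} of length $m$ to be a sequence of triples $(i_e,j_e,\varepsilon_e)$, $1\le e\le m$, with $i_e\ne j_e$ and $\varepsilon_e=\pm1$. Its \emph{uncrossed graph} has vertices $1,\dots,n$, and its edges are the pairs that do not occur as any $\{i_e,j_e\}$.

\begin{lemma}\label{lem:polynomial}
Fix a pattern of length $m$. Let $\sigma=y_1\cdots y_m\in\mathcal H$, where $y_e$ is a conjugate of $x_{j_e}^{\varepsilon_e}$ in $\mathcal K_{i_e}$. As $(a,b,c,d)$ ranges over the $4$-cycles of the uncrossed graph, the numbers $\mu_\sigma(abcd)$ are the values, at a common point, of polynomials in $m(n-1)$ variables that depend only on the pattern.
\end{lemma}

\begin{proof}
Write the element that conjugates $x_{j_e}^{\varepsilon_e}$ to $y_e$ as $w_ev_e$, where $v_e=\prod_{l\ne i_e}x_l^{v_{e,l}}$ and $w_e\in[\mathcal K_{i_e},\mathcal K_{i_e}]$. Set $y'_e=v_ex_{j_e}^{\varepsilon_e}v_e^{-1}$. Since $\rho$ is unipotent, the entries of $\rho(y'_1\cdots y'_m)$ are polynomials in the $m(n-1)$ exponents $v_{e,l}$.

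Modulo the fourth term of the lower central series, $y_e$ differs from $y'_e$ by a product of elements $z=[[x_p,x_q],x_{j}]\in\mathcal K_{i}$ and their inverses, where $i=i_e$ and $j=j_e$. By (1) and (3), it suffices to show that $\mu_z(abcd)=0$ for each $4$-cycle of the uncrossed graph.

Deleting any one of the strands $i,j,p,q$ makes $z$ trivial. Deleting all other strands does not affect $\mu_z(abcd)$, so this number vanishes unless $\{a,b,c,d\}=\{i,j,p,q\}$. In that case $i$ and $j$ are opposite vertices of the cycle, because $\{i,j\}$ is not an edge. By cyclic symmetry, $\mu_z(abcd)$ is then the coefficient of $X_pX_jX_q$ or of $X_qX_jX_p$ in $[[X_p,X_q],X_j]$. Both coefficients are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Consider the string links whose invariants of length at most $3$ vanish. By (3), their vectors of invariants of length $4$ form a lattice $\mathcal V$.

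Call a pattern \emph{bad} if it has length $m\le n^2$ and more than $n^3$ four-element sets of vertices carry a $4$-cycle of its uncrossed graph. For a bad pattern, choose one such cycle on each of these sets, and let $N$ be their number. The corresponding invariants define a linear map $\mathcal V\to\Z^N$. This map is onto, because $[[x_a,x_b],x_c]\in\mathcal K_d$ has $\mu(abcd)=1$ and has no nonzero invariants on other four-element sets. Since $N>m(n-1)$, the $N$ polynomials of Lemma~\ref{lem:polynomial} are algebraically dependent. So there is a nonzero polynomial on $\mathcal V$ that vanishes at the invariants of every product $y_1\cdots y_m$ with this pattern whose invariants of length at most $3$ vanish.

There are finitely many bad patterns. Choose a point of $\mathcal V$ at which none of their polynomials vanishes, and let $L$ be the closure of a string link realizing this point.

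Suppose that a sequence of crossing changes takes $L$ to a link $L'$ whose invariants of length at most $4$ vanish, and that $m$ of them are between distinct components. We may assume that $m\le n^2$. Realize all of the changes along disjoint crossing arcs. Cut $L$ open along a disk that meets each component once, positively, and misses these arcs; a thin disk around a tree will do. We obtain string links $\sigma$ and $\tau$ with closures $L$ and $L'$. In $\mathcal H$ we have $\sigma=y_1\cdots y_m\tau$, with the $y_e$ as in Lemma~\ref{lem:polynomial}, and $\rho(\tau)=\operatorname{Id}$. Thus $y_1\cdots y_m$ has the same invariants of length at most $4$ as $L$. By the choice of $L$, its pattern is not bad.

The uncrossed graph therefore has at most $3n^3$ cycles of length $4$. Let $u$ be its number of edges and $U$ its adjacency matrix. The largest eigenvalue of $U$ is at least the average degree $2u/n$. A closed walk of length $4$ either traverses a $4$-cycle, which can happen in $8$ ways for each cycle, or has two opposite vertices equal. Hence
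\[
(2u/n)^4\le\operatorname{tr}U^4\le 24n^3+2n^3,
\]
and so $2u\le3n^{7/4}$. Both $L$ and $L'$ are algebraically split, so each pair of components that is crossed at all is crossed at least twice. We conclude that
\[
m\ge n(n-1)-2u\ge n(n-1)-3n^{7/4}.\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:questions}

Corollary~\ref{cor:asymptotic} gives the leading terms of $C^h_n$ and $C(n,k)$, but our methods do not give their exact values.

\begin{problem}
Determine $C^h_n$. For $k$ large, determine where $C(n,k)$ lies between $n(n-1)$ and $n^2$.
\end{problem}

The length $k$ in our proof of Theorem~\ref{thm:lower} is more than exponential in $n$, because Lemma~\ref{lem:sparse} is applied to a fully expanded determinant.

\begin{problem}
Find the least $k$, as a function of $n$, for which Theorem~\ref{thm:lower} holds for algebraically split links.
\end{problem}

The proof of Theorem~\ref{thm:upper} relies on crossing distinct components, since those crossings supply the relators. For a homotopically trivial link one can try to do without them.

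\begin{question}
Can every homotopically trivial $n$-component link be turned into a boundary link by a number of self-crossing changes that depends only on $n$?
\end{question}

\end{document}
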